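\documentclass[aps,prr,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\hb}{\hat\beta}
\newcommand{\N}{\hat{\mathcal N}}
\newcommand{\E}{\mathsf E}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Distribution of Kinks in a Random-Bond Ising Ferromagnet After Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the counting statistics of the kinks left by slow Glauber cooling of an Ising chain with random couplings in an interval $[a,b]$. For any couplings, the generating function is the square root of a determinant, and cooling makes the kinks pairwise negatively correlated. For $0<a<b$, we obtain the asymptotic form of every cumulant, including its amplitude. When the temperature is lowered linearly in a time $\tau$, the decay exponent is $a/(a+b)$, and the distribution is neither Poissonian nor thermal. For $a=0$, the same schedule prepares a state that is locally a Gibbs state at temperature $2b/\ln\tau$. With couplings uniform on $[0,1]$, the kink density is asymptotic to $\ln2/\ln\tau$, the residual energy to $\pi^2/(6\ln^2\tau)$, and the first three cumulants are in the ratio $\ln2:\frac12:\frac14$. No monotone schedule improves the exponent of the density in the first case, or its leading constant in the second.
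\end{abstract}
\maketitle

\section{Introduction}

A many-body system cooled in finite time rarely reaches its ground state. Relaxation slows down as the temperature drops, and the final state keeps a record of the moment at which equilibrium was lost. The Kibble-Zurek mechanism (KZM) turns this observation into a prediction for the mean number of defects \cite{Kibble,Zurek}. Fluctuations of this number carry further information. They are known exactly for the transverse-field Ising chain \cite{Cincio,delCampo}, have been described in classical systems by a binomial extension of the KZM \cite{GomezRuiz}, and have been measured in quantum annealers \cite{Bando}.

The Ising chain with Glauber dynamics \cite{Glauber} is the basic solvable model of thermal annealing. For uniform couplings, Krapivsky found the mean kink density \cite{Krapivsky}, and Godr\`eche and Luck analyzed general low-temperature protocols \cite{GodrecheLuck}. Mayo, Fan, Chern and del Campo studied the first three cumulants of the kink number for three families of schedules, and concluded that slow cooling leads to Poisson statistics \cite{Mayo}. They listed the counting statistics in the presence of disorder, and the role of the schedule there, as open problems.

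With disorder, to our knowledge, even the mean has only been estimated. Huse and Fisher argued that the residual energy of a disordered system decays logarithmically with the cooling time $\tau$ \cite{HuseFisher}. For a chain with couplings uniform on $[0,1]$, Suzuki used the KZM to predict a kink density of order $1/\ln\tau$ and an energy of order $1/\ln^2\tau$, and fitted the amplitudes to simulations \cite{Suzuki}. Zanca and Santoro found the same laws by numerical integration of the fermionized master equation \cite{Zanca}. It is also known that the dynamic exponent depends on the couplings in alternating \cite{Droz,CornellA} and random \cite{Grynberg} chains.

In this work, we derive the asymptotic form of all cumulants of the kink number in the random-bond chain, with exact amplitudes. The schedules include the three families of Ref.~\cite{Mayo} and the linear decrease of the temperature used in Refs.~\cite{Suzuki,Zanca}. There are two regimes, according to whether the couplings can be arbitrarily weak. In both, the fluctuations in a given sample remain sub-Poissonian. We also bound from below the density that any monotone schedule can reach.

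Three of our tools are known: the Pfaffian form of the spin correlators \cite{Aliev,Garrod}, the duality with coalescing random walks \cite{Liggett}, and the corrector method for random conductances \cite{Biskup}. The main new ingredient is a correlation inequality that holds under cooling. It allows us to recover every cumulant from the two-point correlator at large distances. Results are stated in the main text and proved in the appendices.

\section{Kink distribution in a disordered Ising ferromagnet}

We consider a ring of $N$ spins with Hamiltonian $\mathcal H=-\sum_iJ_i\sigma_i\sigma_{i+1}$. The couplings are positive, bounded, independent and identically distributed. We write $a\ge0$ and $b$ for the lowest and highest points of their support. Brackets denote the average over the dynamics in a fixed sample, and an overbar denotes the average over the couplings.

The kink number and its generating function are
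\begin{equation}
\N=\sum_i\hat n_i,\qquad \hat n_i=\frac{1-\sigma_i\sigma_{i+1}}2,\qquad G(z)=\la z^{\N}\ra .
\end{equation}
The cumulants $\kappa_q=(z\partial_z)^q\ln G|_{z=1}$ refer to a fixed sample. The limit $N\to\infty$ is always taken first, and we shall see that $\kappa_q/N$ then has the same value in almost every sample. We set $n_i=\la\hat n_i\ra$ and $W_{ij}=\la\sigma_i\sigma_j\ra$.

In the Gibbs state of the infinite chain at inverse temperature $\beta$, the kinks are independent, and
\begin{equation}
n_i^{\eq}=\frac1{1+e^{2\beta J_i}},\qquad W^{\eq}_{ij}=\prod_{i\le l<j}v_l,\qquad v_l=\tanh\beta J_l .
\end{equation}
We write $n_\eq(\beta)=\ov{n_0^\eq}$. The symbol $\simeq$ means that a ratio tends to one, and $C,c$ are positive constants.

\section{Cooling by Glauber dynamics with arbitrary couplings: Exact solution}

The spins start as independent fair coins. Spin $i$ then flips at the heat-bath rate $\frac12[1-\sigma_i(c_i^-\sigma_{i-1}+c_i^+\sigma_{i+1})]$, where
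\begin{equation}
c_i^+=\frac{s_i}{m_i},\qquad c_i^-=\frac{s_{i-1}}{m_i},\qquad s_i=\sinh2\beta J_i,\qquad m_i=\cosh2\beta J_{i-1}+\cosh2\beta J_i .
\end{equation}
By a \emph{cooling schedule} we mean a continuous nondecreasing function $\beta(t)$ on $[0,\tau)$. It may diverge at $\tau$.

Equivalently, each spin is updated at unit rate. It copies a neighbor with probability $c_i^\pm$, and otherwise takes a fresh random value. The latter happens with probability $d_i/m_i$, where $d_i=e^{-2\beta J_{i-1}}+e^{-2\beta J_i}$. Tracing a spin backward in time therefore gives a walk that dies at rate $d_i/m_i$. Its generator is $L=L_0-d/m$, with
\begin{equation}
(L_0f)_i=\frac{s_i(f_{i+1}-f_i)-s_{i-1}(f_i-f_{i-1})}{m_i}.
\end{equation}
The correlator $W_{ij}(t)$ is the probability that two independent walks $X,Y$, started from $i,j$ at time $t$, meet while both are alive. We write $\E$ for averages over walks and other auxiliary variables.

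For $i\neq j$, $L$ annihilates $W^\eq_{ij}$ as a function of either index. Dynkin's formula for $\Delta_{ij}(t)=W^\eq_{ij}(\beta(t))-W_{ij}(t)$ thus gives
\begin{equation}\label{duhamel}
\Delta_{ij}(t)=\E\Big[\Delta_{XY}(t')+\int_{t'}^t\partial_\beta W^\eq_{XY}\,d\beta\Big],\qquad
0\le\partial_\beta W^\eq_{ij}\le\sum_{i\le l<j}\partial_\beta v_l .
\end{equation}
Here $t'\le t$ is a stopping time of the walks, and both terms vanish after a meeting or a death. Taking $t'=0$ shows that $0\le W\le W^\eq$ during cooling.

Disorder creates traps for the walks. Call bond $k$ an \emph{$h$-trap} if $J_k\ge b-h$ and $J_{k\pm1}\le a+h$. For every $h>0$ such bonds have positive density. A walk on $\{k,k+1\}$ leaves these two sites, or dies, at rate $1-c_k^+$ or $1-c_{k+1}^-$, and both rates are at most
\begin{equation}\label{trap}
4e^{-2\beta(b-a-2h)} .
\end{equation}

\subsection{Cumulant generating function}

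Let $A$ be the antisymmetric matrix with $A_{ij}=W_{ij}$ for $i<j$. Let $U$ be the shift whose nonzero entries are $U_{i,i+1}=1$ and $U_{N1}=-1$.

\medskip\noindent\textbf{Result 1.} \emph{For any couplings and any schedule,}
\begin{equation}\label{det}
G(z)^2=\det[1+(z^2-1)P],\qquad P=\tfrac14\big[2+U+U^{-1}+A(U-U^{-1})\big].
\end{equation}
\emph{As $N\to\infty$, in almost every sample,}
\begin{equation}\label{cum}
\frac{\kappa_q}N\to2^{q-1}\sum_{m=1}^q(-1)^{m-1}(m-1)!\,S(q,m)\,R_m,\qquad R_m=\ov{(P^m)_{00}},
\end{equation}
\emph{where $S(q,m)$ are the Stirling numbers of the second kind.}\medskip

The proof is in Appendix~\ref{appA}. The first three cumulants per site are $R_1$, $2(R_1-R_2)$ and $4(R_1-3R_2+2R_3)$.

\subsection{Negative correlations}

\noindent\textbf{Result 2.} \emph{On the infinite chain, for any positive couplings and any cooling schedule,}
\begin{equation}\label{tp}
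W_{ij}W_{i'j'}\ge W_{ij'}W_{i'j}\qquad(i\le i'\le j\le j').
\end{equation}
\emph{In particular, $\la\hat n_i\hat n_j\ra\le n_in_j$ for $i\ne j$.}\medskip

The proof is in Appendix~\ref{appB}. The variance of the number of kinks on any set of bonds is therefore at most $\sum_in_i(1-n_i)$, which is below the Poisson value.

Taking $i'=j$ gives $W_{ij'}\le W_{ij}W_{jj'}$. Hence $W$ decreases with distance, and $W_{ij}\le\prod_{i\le l<j}(1-2n_l)$. Since opposite spins enclose at least one kink, we obtain
\begin{equation}\label{sandwich}
\tfrac12(1-W_{ij})\le\sum_{i\le l<j}n_l\le-\tfrac12\ln W_{ij}.
\end{equation}
By monotonicity, the matrix $P$ of the infinite chain can be written as
\begin{equation}\label{PQ}
P_{ij}=\tfrac12(Q_{i,j-1}+Q_{ij}),\qquad Q_{ij}=\tfrac12|W_{ij}-W_{i,j+1}|=|\la\sigma_i\sigma_j\hat n_j\ra| .
\end{equation}
Its entries are nonnegative and its rows sum to one. The quantities $R_m$ are thus return probabilities of a Markov chain. Since $Q_{ij}\le n_j=Q_{jj}=Q_{j+1,j}$, we also have
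\begin{equation}\label{Pbounds}
(P^m)_{ij}\le P_{jj}=\tfrac12(n_{j-1}+n_j)\quad(m\ge1),\qquad |Q_{ij}-Q_{i+1,j}|\le2n_in_j .
\end{equation}
For $i\ne j$, the last bound follows from $|Q_{ij}-Q_{i+1,j}|\le2\la\hat n_i\hat n_j\ra$ and Result 2.

\section{Finite time cooling}

We now let $\beta$ be a fixed function of $t/\tau$ that increases to infinity. The time spent in an interval $d\beta$ is $\tau\varphi(\beta)d\beta$. We call the schedule \emph{regular} if $\varphi$ is continuous and positive for large $\beta$, and if for some $\lambda\ge0$
\begin{equation}\label{regular}
\lim_{\beta\to\infty}\varphi(\beta+y)/\varphi(\beta)=e^{-2\lambda y}\qquad\text{for every }y .
\end{equation}
Then $\varphi(\beta)$ and $\int_\beta^\infty\varphi$ are both $e^{-2\lambda\beta+o(\beta)}$ \cite{BGT}.

The linear decrease $T=T_0(1-t/\tau)$ has $\varphi=1/(T_0\beta^2)$ and $\lambda=0$. The schedules of Refs.~\cite{Krapivsky,Mayo} are defined through $\gamma=\tanh2\beta J_*$, where $J_*$ is a reference coupling. The algebraic ones, $1-\gamma\propto(1-t/\tau)^\alpha$, have $\lambda=2J_*/\alpha$. The exponential ones have $\lambda=0$.

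\subsection{Couplings bounded away from zero}

Let $a>0$ and $b-a+\lambda>0$. Define
\begin{equation}
\rho(\beta)=\ov{e^{-2\beta J}},\qquad M(\beta)=\ov{e^{2\beta J}},\qquad\theta=\frac a{a+b+\lambda},\qquad\zeta=1-2\theta .
\end{equation}
The freeze-out point $\hb$ is the largest solution of the first equation below, and the second defines the freeze-out length:
\begin{equation}\label{freeze}
2\tau\varphi(\hb)\frac{\rho(\hb)}{M(\hb)}=a+b+\lambda,\qquad\ell=\frac1{2\sqrt\zeta\,\rho(\hb)} .
\end{equation}
Since $\rho=e^{-2a\beta+o(\beta)}$ and $M=e^{2b\beta+o(\beta)}$, one has $\hb\simeq\ln\tau/[2(a+b+\lambda)]$ and $\ell=\tau^{\theta+o(1)}$.

\medskip\noindent\textbf{Result 3.} \emph{For every regular schedule and every $m\ge1$, as $\tau\to\infty$,}
\begin{equation}\label{Rm}
R_m\simeq\frac1\ell\int_{-\infty}^\infty\frac{dk}{2\pi}\,p(k)^m,\qquad p(k)=\int_0^\infty dx\,e^{-x-k^2x^\zeta}.
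\end{equation}
\emph{Equivalently, in the sense of all derivatives at $z=1$,}
\begin{equation}\label{cgf}
\frac\ell N\ln G(z)\to\int_0^\infty\frac{dk}{2\pi}\ln[1+(z^2-1)p(k)] .
\end{equation}

The proof occupies Appendices~\ref{appC} and \ref{appD}. Equation~(\ref{cgf}) describes independent pairs of kinks, as in the quantum chain \cite{Cincio,delCampo}, although the sample has no translation symmetry. The disorder and the schedule enter the cumulant ratios only through $\theta$.

For $m=1$, the Gaussian integral over $k$ gives the density,
\begin{equation}\label{density}
\frac{\kappa_1}N\simeq\sqrt{\frac{1-2\theta}\pi}\;\Gamma\Big(\frac12+\theta\Big)\,\rho(\hb).
\end{equation}
As an example, let $J=a$ with probability $\pi_a$ and $J=b$ with probability $\pi_b=1-\pi_a$, and lower the temperature linearly. Then $\theta=a/(a+b)$ and
\begin{equation}
\rho(\hb)\simeq\pi_a\left[\frac{\pi_bT_0\ln^2\tau}{8\pi_a(a+b)\,\tau}\right]^{\theta}.
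\end{equation}
This exponent corrects the estimate $a/(2b)$ of Ref.~\cite{Suzuki}.

For $m=2$, we integrate over $k$ and then over the sum of the two remaining variables. This gives
\begin{equation}\label{fano}
\frac{\kappa_2}{\kappa_1}\to F(\theta)=2-(1+2\theta)\int_0^1\frac{dx}{\sqrt{x^\zeta+(1-x)^\zeta}} .
\end{equation}
The bound $x^\zeta+(1-x)^\zeta\le2^{2\theta}$ yields $F\le2-(1+2\theta)2^{-\theta}<1$. The ratio tends to $1$ as $\theta\to0$, and to $2-\sqrt2$ as $\theta\to1/2$.

The uniform chain provides a check. With $\gamma=t/\tau$ one has $\theta=1/4$ and $\rho(\hb)\simeq(4\tau)^{-1/4}$. Equation~(\ref{density}) then gives the known density $\Gamma(3/4)/(2\sqrt\pi\,\tau^{1/4})$ \cite{Krapivsky}. Moreover, $F(1/4)\approx0.70$, close to the value $0.68$ found in the simulations of Ref.~\cite{Mayo}. The Poisson value obtained analytically there comes from treating $W_{i,i+n}$ as linear in $n$. That approximation requires $n\ll\ell$, whereas distances of order $\ell$ contribute to the variance at leading order.

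\subsection{Arbitrarily weak couplings}

Now let $a=0$, and suppose that $\mathrm{Prob}(J\le x)\simeq C_0x^\mu$ as $x\to0$, with $\mu>0$. In this regime we define
\begin{equation}\label{freeze0}
\hb=\frac{\ln\tau}{2(b+\lambda)},\qquad\ell=\hb^\mu .
\end{equation}

\noindent\textbf{Result 4.} \emph{Take any regular schedule and any fixed $\Lambda$. Compare the final law of the kinks on the bonds $|i|\le\Lambda\ell$ with their Gibbs law at $\hb$ in the same sample. The disorder average of the total variation distance between these laws tends to zero as $\tau\to\infty$. For every $q\ge1$,}
\begin{equation}\label{eta}
\frac{\kappa_q}N=\big[C_0\Gamma(1+\mu)\,\eta(1+\mu-q)+o(1)\big](2\hb)^{-\mu},
\end{equation}
\emph{where $\eta$ is the Dirichlet eta function. The residual energy per site is}
\begin{equation}\label{energy}
\ov{2J_0n_0}\simeq2\mu C_0\Gamma(1+\mu)\,\eta(1+\mu)\,(2\hb)^{-1-\mu}.
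\end{equation}

The proof is in Appendix~\ref{appE}. For couplings uniform on $[0,1]$ and a linear decrease of the temperature,
\begin{equation}\label{uniform}
\frac{\kappa_1}N\simeq\frac{\ln2}{\ln\tau},\qquad\frac{\kappa_2}N\simeq\frac1{2\ln\tau},\qquad\frac{\kappa_3}N\simeq\frac1{4\ln\tau},\qquad\ov{2J_0n_0}\simeq\frac{\pi^2}{6\ln^2\tau}.
\end{equation}
This proves the logarithmic laws of Refs.~\cite{HuseFisher,Suzuki,Zanca} for this model and fixes their constants. The KZM estimates of Ref.~\cite{Suzuki} are $4\ln2/\ln\tau$ for the density and $2\pi^2/(3\ln^2\tau)$ for the energy. To match simulations, they were multiplied there by $0.241\pm0.001$ and divided by $(2.14\pm0.16)^2$, respectively. Equation~(\ref{uniform}) shows that the asymptotic values of these fitted numbers are $1/4$ and $2$.

\section{Sudden quenches and optimal schedules}

For the uniform chain, a sudden quench to zero temperature leaves fewer kinks than the gradual schedules compared in Ref.~\cite{Mayo}. Disorder reverses this conclusion. At $T=0$, a walk never leaves a bond that is stronger than both its neighbors. Spins on two different such bonds remain independent, so the kink density stays bounded away from zero. Gradual cooling is needed, and its efficiency is limited as follows.

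\medskip\noindent\textbf{Result 5.} \emph{The following bounds hold uniformly over all cooling schedules of duration $\tau$, which may depend on $\tau$ in any way. If $0<a<b$ and $\beta_*$ solves $M(\beta_*)=\tau\rho(\beta_*)$, then for large $\tau$}
\begin{equation}\label{lower1}
\frac{\kappa_1}N\ge\frac{\rho(\beta_*)}{25}=\tau^{-a/(a+b)+o(1)} .
\end{equation}
\emph{If $a=0$, under the assumption of Result 4 on the couplings,}
\begin{equation}\label{lower0}
\frac{\kappa_1}N\ge[1-o(1)]\;n_\eq\Big(\frac{\ln\tau}{2b}\Big).
\end{equation}

The proof is in Appendix~\ref{appF}. Every regular schedule with $\lambda=0$ attains the exponent in Eq.~(\ref{lower1}) and the constant in Eq.~(\ref{lower0}). The linear decrease of the temperature is one of them. Algebraic schedules in $\gamma$ have $\lambda>0$ and are strictly worse.

\section{Thermal and non-thermal behavior}

For $a>0$, every sequence of Gibbs states with vanishing kink density has $\kappa_2/\kappa_1\to1$. Since $F(\theta)<1$, no effective temperature reproduces both the mean and the variance of the annealed state.

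For $a=0$, Result 4 shows that the annealed state is thermal on the scale of the distance between kinks. The fluctuations in a fixed sample are still sub-Poissonian, because the kinks occupy a fixed set of rare weak bonds with probabilities of order one. After averaging over the couplings, however, the Gibbs variables $\hat n_i$ are independent and identically distributed. The disorder-averaged law of the kink number on $\lfloor x\ell\rfloor$ consecutive bonds therefore converges to a Poisson law with mean $2^{-\mu}C_0\Gamma(1+\mu)\eta(\mu)\,x$. The statistics proposed in Ref.~\cite{Mayo} is recovered in this sense.

\section{Connection to the Kibble-Zurek mechanism}

The results have a simple interpretation, which is not used in the proofs. At low temperature, the mean distance between kinks is $1/\rho$, and Appendix~\ref{appD} gives the diffusion constant $1/(2\rho M)$. The time needed to diffuse over that distance is of order
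\begin{equation}
M/\rho=e^{2\beta(a+b)+o(\beta)} .
\end{equation}
Equation~(\ref{freeze}) equates this time with the time spent per unit of $\beta$. It corresponds to the dynamic exponent $z=1+b/a$ of the alternating chain \cite{Droz,CornellA}. For $\lambda=0$ it gives a density $\tau^{-1/z}$, a form proposed for slow cooling in Ref.~\cite{CornellB}. Reference~\cite{Suzuki} used instead the longest relaxation time of the infinite chain, $e^{4\beta b}$ \cite{DharBarma}. That time belongs to rare long stretches of strong bonds.

The common scaling of the cumulants predicted by the generalized KZM \cite{GomezRuiz} survives disorder, but its binomial form need not. A binomial law has $\kappa_3/\kappa_2=2\kappa_2/\kappa_1-1$. In Eq.~(\ref{uniform}), the two sides are $1/2$ and $1/\ln2-1$.

\section{Discussion and conclusion}

We have obtained every cumulant of the kink number after slow cooling of a random-bond Ising chain. When the couplings are bounded away from zero, the state is non-thermal and its statistics depends on the single number $a/(a+b+\lambda)$. When they accumulate at zero, the state is locally thermal at an explicit temperature. In both regimes, lowering the temperature linearly is optimal in the sense of Result 5.

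The asymptotic results come without rates of convergence, and we expect slow convergence for $a=0$. We have not determined the optimal prefactor for $a>0$. Result 3 excludes the marginal case $a=b$, $\lambda=0$, and schedules with reheating fall outside Results 2--5. Equations~(\ref{density}), (\ref{fano}) and (\ref{uniform}) give classical reference values against which annealers programmed with disordered chains can be compared.

\appendix

\section{Computation of the generating function}\label{appA}

An \emph{elementary step} updates one site $k$ with probability $\epsilon$ and otherwise does nothing. By the Trotter formula, the evolution of a finite chain is a limit of compositions of such steps. For a cooling schedule, their values of $\beta$ are nondecreasing. Inside any correlator, a step makes the replacement
\begin{equation}\label{step}
\sigma_k\to(1-\epsilon)\sigma_k+\epsilon(c_k^-\sigma_{k-1}+c_k^+\sigma_{k+1}),
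\end{equation}
provided that $k$ appears exactly once.

We first recall why the correlators are Pfaffians \cite{Aliev,Garrod}. For $i_1\le\dots\le i_{2p}$,
\begin{equation}\label{pf}
\la\sigma_{i_1}\cdots\sigma_{i_{2p}}\ra=\Pf(W_{i_ki_l})_{k<l}.
\end{equation}
Two equal neighboring indices cancel on both sides, so it suffices to consider distinct indices. The identity holds initially. Replacing an index by an adjacent site preserves the weak ordering, and the Pfaffian is linear in the row and column of that index. Both sides thus change in the same way under Eq.~(\ref{step}). At the ends of the ring, one also uses that the right side is invariant under cyclic rotation of the list. Gibbs states are long-time limits, so they satisfy Eq.~(\ref{pf}) as well.

Let $0<z<1$, $u=(1+z)/2$, $v=(1-z)/2$ and $Z=u^N+v^N$. The weight $z^{\N}=\prod_i(u+v\sigma_i\sigma_{i+1})$ equals $2^NZ$ times the Gibbs measure of a uniform ring. The antisymmetric correlation matrix of that ring is
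\begin{equation}
B_{i,i+d}=\frac{u^{N-d}v^d+u^dv^{N-d}}Z,\qquad\text{that is,}\qquad B=u(u-vU)^{-1}-u(u-vU^{-1})^{-1},
\end{equation}
where we used $U^N=-1$. Expanding the weight in products of spins gives $G=Z\sum_I\Pf A_I\Pf B_I$, where $I$ runs over the subsets of even size. The square of this sum is $\det(1-AB)$ \cite{Onishi,Stembridge}.

The matrix $K=(u-vU)(u-vU^{-1})=1-uv(2+U+U^{-1})$ satisfies $\det K=Z^2$ and $BK=uv(U-U^{-1})$. Therefore $G^2=\det(K-ABK)$. Since $4uv=1-z^2$, this is Eq.~(\ref{det}). Both sides are polynomials, so it holds for all $z$.

Expanding the logarithm gives $\ln G=\frac12\sum_m(-1)^{m-1}(z^2-1)^m\operatorname{Tr}P^m/m$. The number of jumps of a walk is dominated by a Poisson variable of mean $\tau$. Hence $W_{ij}$ decays exponentially with distance, uniformly in $N$ and in the couplings. It also differs from its infinite-chain value by an amount exponentially small in the distance to the point where the ring is closed. The ergodic theorem gives $\operatorname{Tr}P^m/N\to R_m$, and differentiation yields Eq.~(\ref{cum}). The same argument applies to Gibbs states at finite $\beta$.

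\section{Proof of the negative correlations}\label{appB}

We work on a finite open chain. We start from the Gibbs state at some $\beta_0>0$ and use the schedule $\max(\beta,\beta_0)$. The general case follows by letting $\beta_0\to0$ and then letting the length diverge.

We show that elementary steps preserve both Eq.~(\ref{tp}) and the bounds $0<W\le W^\eq$. These hold initially. The bounds are preserved because a step is monotone in $W$ and fixes $W^\eq$, and because $W^\eq$ increases with $\beta$.

Since $W>0$, the general cross ratio in Eq.~(\ref{tp}) is a product of adjacent ones. It is therefore enough to show that, after a step at $k$,
\begin{equation}
D_{ij}=W_{ij}W_{i+1,j+1}-W_{i,j+1}W_{i+1,j}\ge0\qquad(i<j).
\end{equation}
Suppose that $k$ appears exactly once among $i,i+1,j,j+1$. By Eq.~(\ref{step}), the new $D_{ij}$ is a nonnegative combination of old minors with weakly ordered indices. It is thus nonnegative.

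The remaining case is $i+1=j=k$. Put $x=W_{k-1,k}$, $y=W_{k,k+1}$ and $w=W_{k-1,k+1}$. We must preserve $xy\ge w$, and the step leaves $w$ unchanged. The region $\{x,y>0:xy\ge w\}$ is convex, so it suffices to take $\epsilon=1$. We then need
\begin{equation}
(c_k^-+c_k^+w)(c_k^++c_k^-w)-w\ge0 .
\end{equation}
This quadratic in $w$ vanishes at the equilibrium value $v_{k-1}v_k$. Its leading and constant coefficients are equal and positive, so its other root is $1/(v_{k-1}v_k)>1$. It is therefore nonnegative for $w\le v_{k-1}v_k$, which is the bound $W\le W^\eq$.

Finally, Eq.~(\ref{pf}) gives $\la\hat n_i\hat n_j\ra-n_in_j=-D_{ij}/4\le0$.

\section{From the two-point correlator to the cumulants}\label{appC}

Let $f$ be a bounded, continuous, even probability density, and let $w(x)=2\int_x^\infty f$. Suppose that $\ell\to\infty$, and that there are sets of \emph{good} samples of probability $1-o(1/\ell)$ on which, uniformly,
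\begin{equation}\label{hyp}
W_{\lfloor x\ell\rfloor,\lfloor y\ell\rfloor}\to w(|x-y|)\qquad\text{for all }x,y .
\end{equation}
We prove that
\begin{equation}\label{reduction}
\ell R_m\to f^{*m}(0),
\end{equation}
where $f^{*m}$ is the $m$-fold convolution. Below we average sums of $O(\ell)$ terms bounded by one, so the other samples contribute $o(1)$. We may thus restrict to good samples. Because $W$ is monotone, the convergence in Eq.~(\ref{hyp}) is locally uniform in $x$ and $y$.

Apply Eq.~(\ref{sandwich}) to blocks of length $\delta\ell$. Both bounds tend to $f(0)\delta+o(\delta)$. Adding blocks and letting $\delta\to0$ gives
\begin{equation}\label{local}
\sum_{x\ell\le l<y\ell}n_l\to f(0)(y-x).
\end{equation}
This proves Eq.~(\ref{reduction}) for $m=1$.

For $m\ge2$, let $I$ be the block $0\le i<\delta\ell$, and write $P_i$ for the $i$th row of $P$. By Eq.~(\ref{Pbounds}),
\begin{equation}
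|(P^m)_{ii}-(P^m)_{0i}|\le\sum_j|P_{ij}-P_{0j}|\,(P^{m-1})_{ji}\le P_{ii}\,\|P_i-P_0\|_1 .
\end{equation}
We bound the last norm using Eq.~(\ref{Pbounds}) for $|j|\le\Lambda\ell$, and Eq.~(\ref{PQ}) for the tails. With Eq.~(\ref{local}), this gives
\begin{equation}
\limsup\,\max_{i\in I}\|P_i-P_0\|_1\le4f(0)^2\Lambda\delta+2w(\Lambda-\delta).
\end{equation}
By Eqs.~(\ref{PQ}) and (\ref{hyp}), the steps of the Markov chain $P$, divided by $\ell$, converge in law to $f$. The convergence is locally uniform in the starting point. Hence $\sum_{i\in I}(P^m)_{0i}\to\int_0^\delta f^{*m}$. Stationarity of the couplings gives $|I|R_m=\ov{\sum_{i\in I}(P^m)_{ii}}$, and so
\begin{equation}
\limsup\Big|\ell R_m-\frac1\delta\int_0^\delta f^{*m}\Big|\le f(0)\big[4f(0)^2\Lambda\delta+2w(\Lambda-\delta)\big].
\end{equation}
Letting $\delta\to0$ and then $\Lambda\to\infty$ proves Eq.~(\ref{reduction}).

\section{Calculation of the two-point correlator for $a>0$}\label{appD}

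Put $r_i=1/s_i$, and write $\tilde g=g/\ov g$ for $g=r,m,d$. As $\beta\to\infty$,
\begin{equation}
\mathcal D\equiv\frac1{\ov r\,\ov m}\simeq\frac1{2\rho M},\qquad\mathcal V\equiv\frac{\ov d}{\ov m}\simeq\frac{2\rho}M .
\end{equation}
We split the schedule at $\beta=K\hb$, where $K$ is a large constant, and call the corresponding time $t_K$.

\subsection{Good samples and the final stage}

The points $a$ and $b$ belong to the support of $J$, and $\hb=O(\ln\ell)$. Consequently $\tilde r,\tilde m,\tilde d$ and their first two $\beta$ derivatives are bounded by $\ell^{o(1)}$ for $1\le\beta\le K\hb$.

We call a sample good if the following holds in the window $|i|\le\ell\ln\ell$, for all these $\beta$. The partial sums of $\tilde r-1$, $\tilde m-1$, $\tilde d-1$ and of their $\beta$ derivatives are at most $\ell^{2/3}$ in modulus. If $a<b$, we also require an $h$-trap, with $h=(b-a)/4$, in every stretch of $\ell^{2/3}$ bonds. Hoeffding's inequality, applied on a grid in $\beta$ of mesh $1/\ell$, shows that a sample is good with probability at least $1-e^{-\ell^{1/4}}$ for large $\ell$.

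For $\beta\ge K\hb$, the death rate is at most $2e^{-4\beta a}$. For large $K$, this rate and the rate (\ref{trap}) are both $o(1/\tau)$. If $a<b$, a walk therefore survives from $\tau$ to $t_K$ and moves by $O(\ell^{2/3})$, with probability tending to one. If $a=b$, then $\lambda>0$, and $\tau-t_K\to0$ for large $K$. The same conclusion follows.

\subsection{Averaging along the walk}

Consider the walk with generator $L_0$, run backward from $t_K$ down to $\beta=\hb-\Lambda$ and stopped at the edge of the window. Deaths will be restored through the accumulated death rate. Sums over negative ranges are oriented in the usual way.

The function $H(i)=\sum_{0\le j<i}\tilde r_j$ satisfies $L_0H=0$. In a good sample, $H(i)-i$ and $\partial_\beta H$ are $O(\ell^{2/3})$. The total variation of $\beta$ is $O(\ln\ell)$. By Dynkin's formula, the displacement of the walk equals a martingale $\mathcal Z$ up to a uniform error $o(\ell)$. The jumps of $\mathcal Z$ are at most $\ell^{o(1)}$, and its predictable quadratic variation is
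\begin{equation}\label{qv}
[\mathcal Z]=\int\mathcal D\,\frac{\tilde r_{X-1}+\tilde r_X}{\tilde m_X}\,dt .
\end{equation}
Since the walk is stopped, $\E[\mathcal Z]\le\ell^{2+o(1)}$. The death rate has the similar form $\mathcal V\tilde d_X/\tilde m_X$.

Let $g_i$ denote either $(\tilde r_{i-1}+\tilde r_i)/2$ or $\tilde d_i$, and define
\begin{equation}
e_j=\sum_{0<l\le j}(g_l-\tilde m_l),\qquad\chi(i)=\sum_{0\le j<i}\tilde r_je_j .
\end{equation}
Then $L_0\chi=\mathcal D(g/\tilde m-1)$. In a good sample, $e_j=O(\ell^{2/3})$, and both $\chi$ and $\partial_\beta\chi$ are at most $\ell^{5/3+o(1)}$.

Apply Dynkin's formula to $\omega\chi$, with $\omega=\ell^{-2}$ for the first choice of $g$ and $\omega=\ov r\,\ov d$ for the second. In both cases $\omega$ and $\partial_\beta\omega$ are $O(\ell^{-2})$ for $\beta\ge\hb-\Lambda$. It follows that $\int\omega\mathcal D(g_X/\tilde m_X-1)dt$ equals a martingale plus an error of size $\ell^{-1/3+o(1)}$. Across bond $j$, the increment of $\chi$ is $e_j$ times that of $H$. The mean square of this martingale is therefore at most
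\begin{equation}
C\ell^{-4}\,\ell^{4/3}\,\E[\mathcal Z]\le\ell^{-2/3+o(1)} .
\end{equation}
By Doob's inequality, in probability and uniformly in the end point of the integrals,
\begin{equation}\label{average}
\frac{[\mathcal Z]}{\ell^2}=\frac2{\ell^2}\int\mathcal D\,dt+o(1),\qquad\int\frac{d_X}{m_X}\,dt=\int\mathcal V\,dt+o(1).
\end{equation}
This derivation does not use the time spent at each temperature.

\subsection{The scaling limit}

For any distribution of the couplings, $\rho(\beta+y)/\rho(\beta)\to e^{-2ay}$ and $M(\beta+y)/M(\beta)\to e^{2by}$. Karamata's theorem \cite{BGT} states that $\int_\beta^\infty\phi\simeq\phi(\beta)/c$ whenever $\phi(\beta+y)/\phi(\beta)\to e^{-cy}$ with $c>0$. Together with Eq.~(\ref{freeze}), it gives
\begin{equation}
u\equiv\frac2{\ell^2}\int_{\hb+y}^{K\hb}\mathcal D\,\tau\varphi\,d\beta\to e^{-2(b-a+\lambda)y},\qquad
2\int_{\hb+y}^{K\hb}\mathcal V\,\tau\varphi\,d\beta\to e^{-2(a+b+\lambda)y}.
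\end{equation}
The second limit is the first raised to the power $1/\zeta$.

By Eq.~(\ref{average}), the walk reaches the edge of the window with vanishing probability. The martingale central limit theorem \cite{EK} then shows that $X/\ell$ converges to a standard Brownian motion in the time $u$. The accumulated death rate of a pair of walks converges to $u^{1/\zeta}$.

Two such walks cannot cross without meeting, and two Brownian motions cross immediately after they meet. The meeting time thus converges to that of two Brownian motions, which we call $u_x$ when they start a distance $x$ apart. Meetings at $\beta<\hb-\Lambda$ have a survival weight that vanishes as $\Lambda\to\infty$. Equation~(\ref{hyp}) therefore holds with
\begin{equation}
w(x)=\E\,e^{-u_x^{1/\zeta}}=\mathrm{Prob}(u_x<\mathcal E^\zeta),
\end{equation}
where $\mathcal E$ is an independent exponential variable of mean one. The reflection principle gives
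\begin{equation}
f(x)=\E\big[(4\pi\mathcal E^\zeta)^{-1/2}e^{-x^2/(4\mathcal E^\zeta)}\big].
\end{equation}
This density is bounded and continuous, and its Fourier transform is $p(k)$. Equation~(\ref{reduction}) now gives Result 3.

\section{Calculation of the final state for $a=0$}\label{appE}

Here $\hb$ and $\ell$ are given by Eq.~(\ref{freeze0}). Integration by parts and dominated convergence give
\begin{equation}\label{tauber}
\beta^\mu\,\ov{g(\beta J)}\to C_0\mu\int_0^\infty x^{\mu-1}g(x)\,dx
\end{equation}
for the exponentially decaying functions $g$ used below.

\subsection{Three estimates on the walks}

\emph{(i) Crossing.} A walk at an end point $i$ of bond $l$ crosses it at rate $s_l/m_i$. The part $e^{-2\beta J_l}/m_i$ of its death rate can be assigned to the same bond. The first of these two events is a crossing with probability $\tanh2\beta J_l$. While $\beta\le2\hb$, the walk thus crosses $n$ given consecutive bonds alive with probability at most $\prod_l\tanh4\hb J_l$. The disorder average of this product is at most $e^{-cn/\ell}$.

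\emph{(ii) Staying.} Let $f_i(t)$ be the probability that a walk started from $i$ at time $t$ stays alive, inside a given interval of $n$ sites, until $\beta$ has decreased to $\beta'-1$. It obeys $\dot f=Lf$ and vanishes outside the interval. Since $f\ge0$,
\begin{equation}
-\sum_im_if_i(Lf)_i\ge\sum_l\cosh(2\beta J_l)(f_{l+1}-f_l)^2\ge n^{-2}\sum_if_i^2 .
\end{equation}
For $\beta\le\beta'$, the quantity $\mathcal A=\sum_im_if_i^2$ therefore satisfies $\dot{\mathcal A}\le(2b\dot\beta-n^{-2}e^{-2b\beta'})\mathcal A$. At $\beta=\beta'$ this yields
\begin{equation}
f_i^2\le ne^{2b\beta'}\exp\Big(-n^{-2}e^{-2b\beta'}\tau\int_{\beta'-1}^{\beta'}\varphi\Big).
\end{equation}
If $\hb/2\le\beta'\le(1-\epsilon)\hb$ and $n$ is at most a power of $\hb$, the right side is smaller than any power of $1/\tau$.

\emph{(iii) Trapping.} Let $0<\epsilon\le1$ and $h=\epsilon b/8$. Multiply the rate (\ref{trap}) by the time spent at $\beta\ge(1+\epsilon)\hb$. During that stage, a walk in an $h$-trap leaves it or dies with probability at most $e^{-\epsilon b\hb+o(\hb)}$.

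Now start a walk from the origin at time $\tau$, and put $n=\ell\hb$. By (iii) with $\epsilon=1$, it stays within distance $n$ until $\beta=2\hb$. By (i), it does not subsequently reach distance $2n$ alive. By (ii), it dies before $\beta$ reaches $\beta_1=\hb/2-1$. The disorder average of the probability of any exception is $O(e^{-c\hb})$.

\subsection{Kinks on strong bonds}

We show that, uniformly in $y>0$,
\begin{equation}\label{tight}
\ov{n_0\,1_{J_0>y}}\le\ov{\ln\coth(\beta_1J)\,1_{J>y}}+O(e^{-c\hb}).
\end{equation}
At the final time, $2n_k=\Delta_{k,k+1}$. We use Eq.~(\ref{duhamel}), stopped at $\beta_1$. The boundary term is bounded by the survival probability just estimated. In the integral we ignore deaths, which can only increase it.

The contribution of $\beta_0$, reached at time $t_0$, is then at most $\pi_k(\tau)\,d\beta_0$. Here $\pi_k(t)$ is the expected sum of $\partial_\beta v_l(\beta_0)$ over the bonds lying, at time $t_0$, between two coalescing walks started from $k$ and $k+1$ at time $t$. It is the discrete gradient of a solution of $\dot g=L_0g$, and so
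\begin{equation}\label{kinkeq}
\dot\pi_k=\frac{s_{k+1}\pi_{k+1}-s_k\pi_k}{m_{k+1}}-\frac{s_k\pi_k-s_{k-1}\pi_{k-1}}{m_k},\qquad
\pi_k(t_0)=\frac{J_k}{\cosh^2\beta_0J_k}\le\frac{2J_k}{s_k(t_0)} .
\end{equation}
This is the master equation of a single kink. It preserves positivity and the disorder average of $\pi_0$. Its right side vanishes on
\begin{equation}
\psi_k(t)=\frac{2y}{\sinh2\beta_0y}\,\frac{\sinh2\beta(t)y}{\sinh2\beta(t)J_k}.
\end{equation}
For $J_k\le y$, $\psi_k$ is nondecreasing and $\psi_k(t_0)\ge\pi_k(t_0)$. For $J_k>y$, it is nonincreasing.

Let $\xi\ge0$ solve Eq.~(\ref{kinkeq}) with initial data $\pi_k(t_0)1_{J_k>y}$ and the added source $-\dot\psi_k1_{J_k>y}$. Then $\psi+\xi$ is a nonnegative supersolution, so $\pi\le\psi+\xi$. Hence
\begin{equation}
\ov{\pi_0(t)1_{J_0>y}}\le\ov{\psi_0(t)1_{J_0>y}}+\ov{\xi_0(t)}=\ov{[\pi_0(t_0)+\psi_0(t_0)]1_{J_0>y}}\le\ov{\frac{4J\,1_{J>y}}{\sinh2\beta_0J}} .
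\end{equation}
Integrating over $\beta_0\ge\beta_1$ gives Eq.~(\ref{tight}).

\subsection{The correlator between weak bonds}

Call a bond \emph{weak} if $J\le y_0/\hb$, with $y_0$ fixed. The number of weak bonds in $|i|\le\Lambda\ell$ has a bounded second moment. We show that
\begin{equation}\label{Wconv}
\max|W_{ij}(\tau)-W^\eq_{ij}(\hb)|\to0\quad\text{in probability},
\end{equation}
where $i$ and $j$ run over the end points of these bonds.

Let $\beta_+=(1+\epsilon)\hb$, reached at time $t_+$, and let $\beta_-=(1-\epsilon)\hb-1$, with $\epsilon\le1/2$. Apply Eq.~(\ref{duhamel}) at $t_+$. Stop at $\beta_-$, or when a walk leaves $|i|\le\Lambda'\ell$. The integral is at most $\sum_{|l|\le\Lambda'\ell}[v_l(\beta_+)-v_l(\beta_-)]$, and this sum also bounds $W^\eq(\beta_+)-W^\eq(\hb)$. The boundary term is controlled by (i) and (ii). With Eq.~(\ref{tauber}), we find
\begin{equation}\label{tplus}
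\limsup\ \ov{\max_{|i|,|j|\le2\Lambda\ell}|W_{ij}(t_+)-W^\eq_{ij}(\hb)|}\le C\Lambda'\epsilon+4e^{-c(\Lambda'-2\Lambda)} .
\end{equation}
This is arbitrarily small if we first take $\Lambda'$ large and then $\epsilon$ small.

It remains to follow the walks from $\tau$ to $t_+$. With probability tending to one, every weak bond $k$ in the window has two properties. There is an $(\epsilon b/8)$-trap within distance $\ln\hb$ on each side of it, and all other bonds within that distance have $J\ge\hb^{-1/2}$. This follows from the independence of the couplings and the bounded mean number of weak bonds.

Consider the walk from $k+1$; the walk from $k$ is treated in the same way. Put $x_l=\ln\coth\beta J_l$ and $\Gamma_i=\sum_{k<l<i}x_l$. The function
\begin{equation}
f_i=\frac{\sinh(x_k+\Gamma_i)}{\sinh x_k}=\cosh\Gamma_i+\cosh(2\beta J_k)\sinh\Gamma_i\quad(i>k),\qquad f_k=0,
\end{equation}
is a linear combination of $\prod_{k\le l<i}v_l$ and its inverse. It therefore satisfies $Lf=0$ for $i>k$. Between $k+1$ and the trap, for $\beta\ge\hb$,
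\begin{equation}
|f_i-1|+|\partial_\beta f_i|\le C(\ln\hb)\,e^{-\beta/\sqrt{\hb}} .
\end{equation}
The right side and its integral over $\beta\ge\hb$ tend to zero. By Dynkin's formula, with probability $1-o(1)$ the walk neither dies nor crosses bond $k$ before it reaches the trap or the time $t_+$. By (iii), it then remains in the trap until $t_+$.

Thus $W_{ij}(\tau)=\E W_{XY}(t_+)+o(1)$. Each walk has crossed at most $\ln\hb$ distinct bonds, all with $J\ge\hb^{-1/2}$, and this changes $W^\eq(\hb)$ by $o(1)$. Together with Eq.~(\ref{tplus}), this proves Eq.~(\ref{Wconv}).

\subsection{Distribution, energy and cumulants}

By Eq.~(\ref{pf}), the joint law of the kinks on the weak bonds is a polynomial in the correlators of Eq.~(\ref{Wconv}). It therefore approaches the Gibbs law. By Eqs.~(\ref{tauber}) and (\ref{tight}), the mean number of kinks on the other bonds of the window vanishes as $y_0\to\infty$, in both states. This proves the convergence in total variation.

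The same decomposition shows that the kink numbers $\N$ and $\N^\eq$ in the window are uniformly integrable. An optimal coupling of the two laws thus satisfies
\begin{equation}\label{coupling}
\ov{\big\la(\N+\N^\eq)\,1_{\text{the configurations differ}}\big\ra}\to0 .
\end{equation}
In particular, $\ov{|n_0-n_0^\eq|}=o(1/\ell)$. Weak bonds then contribute their Gibbs value to the energy, up to $o(1/(\ell\hb))$. Integrating Eq.~(\ref{tight}) over $y$ shows that the other bonds contribute a fraction that vanishes as $y_0\to\infty$. Equation~(\ref{tauber}) now gives Eq.~(\ref{energy}).

For the higher cumulants, we expand $P^m-(P^\eq)^m$ as a telescopic sum. Stationarity gives $\ov{(P'P'')_{00}}=\ov{(P''P')_{00}}$ for the matrices involved, so the factor $P-P^\eq$ can be moved to the left in each term. For $m\ge2$, Eq.~(\ref{Pbounds}) then yields
\begin{equation}\label{Rdiff}
|R_m-R_m^\eq|\le\frac m\ell\ \ov{\sum_{0\le i<\ell}(P_{ii}+P^\eq_{ii})\,\|P_i-P_i^\eq\|_1}.
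\end{equation}
The rows of $Q$ and $Q^\eq$ are probability vectors. Hence, with $j_0=\lfloor\Lambda\ell\rfloor$,
\begin{equation}
\|P_i-P^\eq_i\|_1\le2\sum_{|j|\le j_0}|Q_{ij}-Q^\eq_{ij}|+W^\eq_{i,j_0}+W^\eq_{i,-j_0}.
\end{equation}
By Eqs.~(\ref{PQ}) and (\ref{coupling}), the sum tends to zero in probability, uniformly in $i$. The last two terms are small for large $\Lambda$. The norm is at most two, and $\sum_i(P_{ii}+P_{ii}^\eq)$ is uniformly integrable. Equation~(\ref{Rdiff}) thus gives $R_m-R_m^\eq=o(1/\ell)$.

By Eq.~(\ref{cum}), each cumulant per site equals its Gibbs value up to $o(1/\ell)$. In the Gibbs state the kinks are independent, and the cumulants follow from Eq.~(\ref{tauber}) by differentiating
\begin{equation}
\mu\int_0^\infty x^{\mu-1}\ln\frac{1+ze^{-x}}{1+e^{-x}}\,dx=\Gamma(1+\mu)\big[\mathrm{Li}_{1+\mu}(-1)-\mathrm{Li}_{1+\mu}(-z)\big].
\end{equation}
Since $z\partial_z$ lowers the index of the polylogarithm by one and $\mathrm{Li}_s(-1)=-\eta(s)$, we obtain Eq.~(\ref{eta}).

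\section{Lower bounds for arbitrary cooling schedules}\label{appF}

Fix $\beta'$, and let $t'$ be the last time at which $\beta\le\beta'$, or zero if there is none. Then $W(t')\le W^\eq(\beta')$. Suppose that walks started from $0$ and $j$ at time $\tau$ each move by at most $j'<j/2$ before $t'$, except with total disorder-averaged probability $\varepsilon$. Averaging $W^\eq_{j',j-j'}$ and using Eq.~(\ref{sandwich}), we obtain
\begin{equation}\label{generic}
\frac{\kappa_1}N\ge\frac{1-\ov{W_{0j}}}{2j}\ge\frac{1-\varepsilon-[1-2n_\eq(\beta')]^{j-2j'}}{2j}.
\end{equation}

For $a=0$, take $\beta'=(1+\epsilon)\ln\tau/(2b)$, $\ell=\beta'^\mu$, $j\simeq\delta\ell$ and $j'\simeq\sqrt\ell$. The remaining time is at most $\tau$, so estimate (iii) applies with $\lambda=0$ and gives $\varepsilon\to0$. Letting $\tau\to\infty$, then $\delta\to0$, and finally $\epsilon\to0$ proves Eq.~(\ref{lower0}).

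For $0<a<b$, take $\beta'=\beta_*$ and $\ell=1/\rho(\beta_*)$, and define good samples as in Appendix~\ref{appD} with $\beta_*$ in place of $\hb$. The traps limit the motion at $\beta\ge K\beta_*$ to $o(\ell)$. The product $\rho M=\ov{\cosh2\beta(J_0-J_1)}$ is nondecreasing. For $\beta\ge\beta_*$, therefore,
\begin{equation}
2\mathcal D\le\frac1{\rho(\beta_*)M(\beta_*)}=\frac{\ell^2}\tau .
\end{equation}
The first relation in Eq.~(\ref{average}) holds for any cooling schedule, and gives $[\mathcal Z]\le[1+o(1)]\ell^2$ in probability. We stop $\mathcal Z$ when its quadratic variation exceeds this bound and apply Doob's inequality. Each walk then moves by more than $[4+o(1)]\ell$ with probability at most $1/16+o(1)$.

We use Eq.~(\ref{generic}) with $j\simeq10\ell$, $j'\simeq4\ell$ and $n_\eq(\beta_*)\simeq1/\ell$. It gives
\begin{equation}
\frac{\ell\kappa_1}N\ge\frac{7/8-e^{-4}}{20}-o(1),
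\end{equation}
which exceeds $1/25$ for large $\tau$. This proves Eq.~(\ref{lower1}).

\end{document}
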